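\documentclass[10pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\swapnumbers
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\so}{\mathbb S^1}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Convergence of critical points of a loop-well energy\\
via the Hopf differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
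We give a short proof of the theorem of Mironescu and Shafrir on the limit, as
$\ve\to0$, of critical points of $\int_\Om[(1/2)|\na u|^2+W(u)/\ve^2]$ in a
strictly star-shaped planar domain. The potential $W$ vanishes on a simple closed
curve, and no symmetry is assumed. The proof rests on a mean value formula for
the Hopf differential. This formula bounds the gradient wherever the potential
energy is small, keeps the vortices off the boundary, and identifies the limit.
No estimate of the Dirichlet energy is needed.
\end{abstract}

\section{Statement of the problem}

Let $\Om\subset\R^2\simeq\C$ be a smooth bounded domain, let $\Gamma\subset\R^2$
be a smooth simple closed curve, and let $W\ge0$ be a potential whose zero set is
$\Gamma$. Given a smooth map $g:\p\Om\to\Gamma$, we are concerned with the
critical points of
\begin{equation}\label{eq:E}
E_\ve(u)=\int_\Om\left[\frac12|\na u|^2+\frac{W(u)}{\ve^2}\right]
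\end{equation}
with boundary value $g$, that is, with the solutions of
\begin{equation}\label{eq:EL}
\begin{cases}
\Delta u_\ve=\dfrac1{\ve^2}\na W(u_\ve)&\text{in }\Om\\
u_\ve=g&\text{on }\p\Om.
\end{cases}
\end{equation}
Solutions may be classical or weak. In the latter case we mean that
$u_\ve\in H^1_g(\Om;\R^2)$, that $\na W(u_\ve)\in L^1(\Om)$, and that the equation
holds in the sense of distributions.

For the Ginzburg-Landau potential $W(u)=(1-|u|^2)^2/4$ and a star-shaped $\Om$,
the limit of $u_\ve$ as $\ve\to0$ was found by Bethuel, Brezis and H\'elein
\cite[Chapter X]{bbh94}. Their argument uses the conservation law
$\operatorname{div}(u_\ve\times\na u_\ve)=0$, which comes from the rotational
invariance of $W$. Mironescu and Shafrir \cite{ms17} removed the symmetry
assumption. By means of a maximum principle for the phase and a selection of good
rays, they first prove that $E_\ve(u_\ve)=O(|\log\ve|)$. From this they derive a
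$W^{1,p}$ bound for $p<2$, and then an energy bound away from the vortices.
Convergence follows from a separate study of vortex-free solutions with boundary
data depending on $\ve$. We know of no other proof of their theorem. Among later
works, Monteil, Rodiac and Van Schaftingen \cite{mrv} treat general vacuum
manifolds, but for minimizers, while Ignat, Nguyen, Slastikov and Zarnescu
\cite{insz} obtain gradient estimates for critical points, but for radial
potentials and assuming convergence of the energy.

The proof given below bypasses all these intermediate results of \cite{ms17}. It
is based on two facts about the Hopf differential $\omega$ of $u_\ve$.
\begin{enumerate}
\item Up to a boundary term controlled by the Pohozaev identity, the mean of
$\omega$ over a disc is determined by the potential energy density
$W(u_\ve)/\ve^2$ (Proposition~\ref{prop:mean}).
\item Since $\Gamma$ is one-dimensional, $|\omega|$ controls $|\na u_\ve|^2$, up to
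the derivative of the distance from $u_\ve$ to $\Gamma$ (see \eqref{eq:rank}).
\end{enumerate}
Together they give a pointwise gradient bound, up to the boundary, under the sole
assumption that the \emph{potential} energy is locally small
(Theorem~\ref{th:grad}).

The Hopf differential, its representation as a singular integral of the potential
energy density, and the computation of its poles all come from
\cite[Chapter VII]{bbh94}, and they reappear at the end of \cite{ms17}. There they
serve to identify the limit once compactness is known. Our contribution is to use
the representation at fixed $\ve$, with its boundary term, in order to
\emph{prove} compactness. The remaining tools are classical.
Lemmas~\ref{lem:basic}, \ref{lem:clear} and \ref{lem:poh} follow
\cite{bbh93,bbh94,ms17}, and the barrier in Lemma~\ref{lem:local} is a variant of
one in \cite{bbh93}. Working at a maximum point of a weighted gradient is a device
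that we take from Schoen \cite{schoen}; see also Chen and Struwe \cite{cs}.

Our hypotheses are those of \cite{ms17}:
\begin{gather}
W\in C^\infty(\R^2;[0,\infty))\text{ and }W^{-1}(\{0\})=\Gamma,\label{h1}\\
|\Gamma|=2\pi\text{, and }\tau:\so\to\Gamma\text{ is a parametrization by arc length},\label{h2}\\
W(y)\ge\mu\dist^2(y,\Gamma)\text{ for $y$ near $\Gamma$, for some }\mu>0,\label{h3}\\
y\cdot\na W(y)\ge0\text{ for $|y|>R_0$, for some }R_0>\max\{|y|;\,y\in\Gamma\}.\label{h4}
\end{gather}
The degree of $g$ is by definition that of $\tau^{-1}\circ g$.

\begin{theorem}[{\cite[Theorem 1.1]{ms17}}]\label{th:main}
Assume \eqref{h1}--\eqref{h4}, and assume that $\Om$ is strictly star-shaped. Let
$g:\p\Om\to\Gamma$ be smooth, of degree $d$, and let $u_\ve$ solve \eqref{eq:EL}.
Then every sequence of values $\ve\to0$ has a subsequence $\{\ve_n\}$ such that,
for all $\alpha\in(0,1)$,
\begin{equation}\label{eq:limit}
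u_{\ve_n}\to u_*=\tau\Bigg(e^{i\eta(z)}\prod_{j=1}^N
\left(\frac{z-a_j}{|z-a_j|}\right)^{D_j}\Bigg)
\ \text{ in }C^{1,\alpha}_{\rm loc}\big(\oO\setminus\{a_1,\ldots,a_N\}\big).
\end{equation}
Here
\begin{enumerate}
\item $N\ge0$, and $a_1,\ldots,a_N$ are distinct points of $\Om$.
\item $D_1,\ldots,D_N$ are nonzero integers whose sum is $d$.
\item $\eta\in C^\infty(\oO;\R)$ is harmonic.
\end{enumerate}
\end{theorem}

The logarithmic and $W^{1,p}$ bounds of \cite{ms17}, and the link with the
renormalized energy, come out as by-products; see Remarks~\ref{rem:log} and
\ref{rem:ren}.

Section~\ref{sec:prelim} contains the elementary estimates and the mean value
formula. The gradient bound is established in Section~\ref{sec:novortex}, and
Theorem~\ref{th:main} is deduced from it in Section~\ref{sec:general}.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

Throughout, $0<\ve\le1$ and $u=u_\ve$ is a solution of \eqref{eq:EL}. The positive
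constants $C$ and $c$ depend only on $\Om$, $W$ and $g$. We let $\nu$ be the outward
unit normal to $\p\Om$ and $\sigma=i\nu$ the unit tangent. We place the origin so
that $\Om$ is star-shaped with respect to it and
\begin{equation}\label{eq:star}
x\cdot\nu\ge c\ \text{ on }\p\Om.
\end{equation}
In particular, $\Om$ is simply connected. We write $\Om_r(x):=\oO\cap B_r(x)$.
Since $\Om$ is smooth,
\begin{equation}\label{eq:vol}
|\Om_r(x)|\ge cr^2,\quad\forall\,x\in\oO,\ \forall\,r\in(0,1].
\end{equation}

We shall use two linear estimates. If $v\in C^2(\oO)$ vanishes on $\p\Om$, then
\begin{gather}
\|\na v\|_\infty^2\le C\|v\|_\infty\|\Delta v\|_\infty,\label{eq:interp}\\
[\na v]_{C^{0,\alpha}(\oO)}\le C_\alpha\|\Delta v\|_{L^p(\Om)},
\quad 0<\alpha<1,\ p=2/(1-\alpha).\label{eq:holder}
\end{gather}
The first is \cite[Lemma A.2]{bbh93}. The second is the $W^{2,p}$ estimate for the
Dirichlet problem followed by the Morrey embedding
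\cite[Lemma 9.17 and Theorem 7.26]{gt}. We denote by $G\in C^\infty(\oO;\R^2)$ the
harmonic extension of $g$.

\subsection{Basic bounds and the distance to \texorpdfstring{$\Gamma$}{the well}}

\begin{lemma}\label{lem:basic}
The map $u$ is smooth in $\oO$, and satisfies $|u|\le R_0$ and $|\na u|\le C/\ve$.
\end{lemma}

\begin{proof}
Let $h(r):=\min\{(r-R_0)^+,1\}$, and test \eqref{eq:EL} with
$\psi:=h(|u|)\,u/|u|\in H^1_0\cap L^\infty$. By \eqref{h4},
\[
\int_\Om|\na(h(|u|))|^2\le\int_\Om\na u:\na\psi
=-\frac1{\ve^2}\int_\Om\na W(u)\cdot\psi\le0.
\]
Hence $h(|u|)=0$, that is, $|u|\le R_0$. Smoothness follows by elliptic regularity,
and the gradient bound by applying \eqref{eq:interp} to $u-G$.
\end{proof}

Let $T:\R^2\to\R$ be the signed distance to $\Gamma$. It is $1$-Lipschitz, and near
$\Gamma$ it is smooth with $|\na T|=1$. Since $W$ and $\na W$ vanish on $\Gamma$,
\eqref{h1} and \eqref{h3} give
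\begin{equation}\label{eq:WT}
cT^2\le W\le CT^2\ \text{ and }\ |\na W|\le C|T|\quad\text{in }\overline B_{R_0}(0).
\end{equation}
For $y\in\Gamma$, the function $w(s):=W(y+s\na T(y))$ satisfies $w(0)=w'(0)=0$ and
$w''(0)\ge2\mu$, so that $sw'(s)\ge2\mu s^2-C|s|^3$ for small $|s|$. We may
therefore fix $\delta>0$ such that $T$ is smooth near $\{|T|\le\delta\}$ and
$T\,\na T\cdot\na W\ge\mu T^2$ on this set. Define
\[
t=t_\ve:=T(u),\qquad V=V_\ve:=\frac{W(u)}{\ve^2}.
\]
Both functions vanish on $\p\Om$. Where $|t|\le\delta$, the chain rule gives
$|\Delta t-\na T(u)\cdot\Delta u|\le C|\na u|^2$. Consequently,
\begin{align}
|\Delta u|+|\Delta t|&\le C\left(\frac{|t|}{\ve^2}+|\na u|^2\right)
&&\text{where }|t|\le\delta,\label{eq:upper}\\
\Delta|t|&\ge\mu\frac{|t|}{\ve^2}-C|\na u|^2
&&\text{where }0<|t|\le\delta.\label{eq:lower}
\end{align}

\begin{lemma}\label{lem:clear}
For every $x\in\oO$ we have $\displaystyle t(x)^4\le C\int_{\Om_\ve(x)}V$.
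\end{lemma}

\begin{proof}
Assume that $t(x)\ne0$, and extend $t$ by zero outside $\Om$. By
Lemma~\ref{lem:basic}, there is a constant $K$ such that $|t|\le K$ and $t$ is
$K/\ve$-Lipschitz in $\R^2$. On the disc with center $x$ and radius
$\ve|t(x)|/(2K)$ we have $|t|\ge|t(x)|/2$. This disc thus lies in $\Om_\ve(x)$,
and on it $V\ge c\,t(x)^2/\ve^2$ by \eqref{eq:WT}. It remains to integrate.
\end{proof}

\subsection{A mean value formula for the Hopf differential}

With $\p_z=(\p_1-i\p_2)/2$ and $\p_{\bar z}=(\p_1+i\p_2)/2$, the Hopf differential
of $u=(u^1,u^2)$ is
\[
\omega=\omega_\ve:=|\p_1u|^2-|\p_2u|^2-2i\,\p_1u\cdot\p_2u
=(2\p_zu^1)^2+(2\p_zu^2)^2.
\]
Clearly $|\omega|\le|\na u|^2$. In the opposite direction,
\begin{equation}\label{eq:rank}
|\na u|^2\le|\omega|+2|\na t|^2\quad\text{where }|t|\le\delta.
\end{equation}
Indeed, $\omega$ does not depend on the orthonormal coordinates used in the
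target. At a given point $x$, choose them so that $\na T(u(x))=(0,1)$. Then, at
$x$, we have $\na u^2=\na t$ and
$|\omega|\ge|\na u^1|^2-|\na u^2|^2=|\na u|^2-2|\na t|^2$.

By \eqref{eq:EL},
\begin{equation}\label{eq:hopf}
\p_{\bar z}\omega=2\Delta u\cdot\p_zu=2\p_zV.
\end{equation}
We multiply \eqref{eq:hopf} by a Lipschitz function $X:\oO\to\C$ and integrate by
parts. Viewing $\nu$ as a complex number, and recalling that $V=0$ on $\p\Om$, we
obtain
\begin{equation}\label{eq:X}
\int_\Om\left(\omega\,\p_{\bar z}X-2V\,\p_zX\right)=\frac12\int_{\p\Om}X\omega\nu.
\end{equation}
We use this identity with two choices of $X$. The first one gives the Pohozaev
estimate.

\begin{lemma}\label{lem:poh}
We have $\displaystyle\int_\Om V+\int_{\p\Om}|\na u|^2\le C$.
\end{lemma}

\begin{proof}
Take $X=z$. On $\p\Om$ we have $z\omega\nu=(z\bar\nu)(\nu^2\omega)$, with
\[
z\bar\nu=x\cdot\nu+i\,x\cdot\sigma,\qquad
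\nu^2\omega=|\p_\nu u|^2-|\p_\sigma g|^2-2i\,\p_\nu u\cdot\p_\sigma g.
\]
Thus the real part of \eqref{eq:X} reads
\[
4\int_\Om V+\int_{\p\Om}(x\cdot\nu)|\p_\nu u|^2
=\int_{\p\Om}\left[(x\cdot\nu)|\p_\sigma g|^2
-2(x\cdot\sigma)\,\p_\nu u\cdot\p_\sigma g\right].
\]
We conclude by \eqref{eq:star} and Young's inequality.
\end{proof}

The second choice is a truncated Cauchy kernel. Its center may lie outside $\Om$.

\begin{proposition}\label{prop:mean}
For every $\zeta\in\C$ and every $\rho>0$,
\begin{equation}\label{eq:mean}
\left|\frac1{\rho^2}\int_{\Om_\rho(\zeta)}\omega
+2\int_{\Om\setminus B_\rho(\zeta)}\frac{V}{(z-\zeta)^2}\right|
\le\frac{C}{\max\{\rho,\dist(\zeta,\p\Om)\}}.
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{eq:X} to the Lipschitz function
\[
X(z):=\begin{cases}
(\bar z-\bar\zeta)/\rho^2&\text{if }|z-\zeta|\le\rho\\
1/(z-\zeta)&\text{if }|z-\zeta|\ge\rho.
\end{cases}
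\]
The left-hand side of \eqref{eq:X} becomes the expression to be estimated. On the
right-hand side, use $|X(z)|\le1/\max\{\rho,|z-\zeta|\}$ and Lemma~\ref{lem:poh}.
\end{proof}

\section{Estimates in regions without vortices}\label{sec:novortex}

The aim of this section is the following gradient bound.

\begin{theorem}\label{th:grad}
There is $\gamma=\gamma(\Om,W,g)>0$ with the following property. If $a\in\oO$,
$\ve\le r\le1$ and
\begin{equation}\label{eq:small}
\int_{\Om_{2r}(a)}V\le\gamma,
\end{equation}
then $|t|\le\delta$ and $|\na u|\le C/r$ in $\Om_{r/2}(a)$.
\end{theorem}

We first record what can be said when a gradient bound is already available.

\begin{lemma}\label{lem:local}
Let $x\in\oO$ and $0<s\le1$. Assume that $|t|\le\delta$ and $|\na u|\le2/s$ in
$\Om_{3s}(x)$. Then
\begin{gather}
|t|\le C\ve^2/s^2\ \text{ in }\Om_{2s}(x),\label{eq:a}\\
[\na u]_{C^{0,\alpha}(\Om_s(x))}\le C_\alpha s^{-1-\alpha},
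\quad\forall\,\alpha\in(0,1),\label{eq:b}\\
|\na t(x)|^2\le Cs^{-2}\sup_{\Om_{3s}(x)}|t|.\label{eq:c}
\end{gather}
\end{lemma}

\begin{proof}
Let $y\in\Om_{2s}(x)$ be such that $t(y)\ne0$. The function
$z\mapsto|t(z)|-\delta|z-y|^2/s^2$ is positive at $y$ and nonpositive on the
boundary of $\Om\cap B_s(y)$. Its maximum over the closure of this set is
therefore attained at an interior point $y_0$, and $|t(y_0)|\ge|t(y)|>0$. By
\eqref{eq:lower},
\[
\frac{4\delta}{s^2}\ge\Delta|t|(y_0)\ge\mu\frac{|t(y)|}{\ve^2}-\frac C{s^2}.
\]
This proves \eqref{eq:a}. In view of \eqref{eq:upper}, it follows that
$|\Delta u|+|\Delta t|\le C/s^2$ in $\Om_{2s}(x)$.

Now take $\chi\in C_c^\infty(B_{2s}(x);[0,1])$ with $\chi=1$ on $B_s(x)$,
$|\na\chi|\le C/s$ and $|\Delta\chi|\le C/s^2$. The functions $\chi(u-G)$ and
$\chi t$ are smooth in $\oO$ and vanish on $\p\Om$. Their Laplacians are supported
in $B_{2s}(x)$ and bounded by $C/s^2$. Applying \eqref{eq:holder} to the first one
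gives \eqref{eq:b}, since $s^{2/p-2}=s^{-1-\alpha}$. Applying \eqref{eq:interp} to
the second one gives \eqref{eq:c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:grad}]
Two small numbers $\theta,\gamma\in(0,1)$ will be fixed at the end of the proof.
Until then, the constants are independent of them. By Lemma~\ref{lem:clear} and
\eqref{eq:small}, for small $\gamma$ we have
\begin{equation}\label{eq:tsmall}
|t|\le C\gamma^{1/4}\le\delta\ \text{ in }\Om_r(a).
\end{equation}
Let $x$ be a point that achieves
\[
M:=\max\left\{(r-|y-a|)\,|\na u(y)|;\ y\in\oO,\ |y-a|\le r\right\}.
\]
It suffices to bound $M$, so we may assume that $M\ge6$. Set $s:=1/|\na u(x)|$.
Then $r-|x-a|=Ms$, whence
\begin{equation}\label{eq:s}
s\le r/M\le1/M.
\end{equation}
For $y\in\Om_{3s}(x)$ we have $r-|y-a|\ge Ms/2$. Hence $y\in\Om_r(a)$ and
$|\na u(y)|\le2/s$, and Lemma~\ref{lem:local} applies. From \eqref{eq:rank},
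\eqref{eq:c} and \eqref{eq:tsmall} we get
\begin{equation}\label{eq:one}
1=s^2|\na u(x)|^2\le s^2|\omega(x)|+C\gamma^{1/4}.
\end{equation}

We estimate $\omega(x)$ by comparing it with the mean of $\omega$ over
$\Om_\rho(x)$, where $\rho:=\theta s$. By \eqref{eq:b} with $\alpha=1/2$,
\begin{equation}\label{eq:osc}
|\omega-\omega(x)|\le C\theta^{1/2}s^{-2}\ \text{ in }\Om_\rho(x).
\end{equation}
Next we use \eqref{eq:mean} with $\zeta=x$. We bound the integral involving $V$ by
means of \eqref{eq:small} on $\Om_r(x)\subset\Om_{2r}(a)$, and by means of
Lemma~\ref{lem:poh} outside $\Om_r(x)$. This gives
\begin{equation}\label{eq:avg}
\frac1{\rho^2}\left|\int_{\Om_\rho(x)}\omega\right|
\le\frac{2\gamma}{\rho^2}+\frac C{r^2}+\frac C\rho.
\end{equation}
By \eqref{eq:vol}, \eqref{eq:osc} and \eqref{eq:avg},
\[
s^2|\omega(x)|\le C\left(\theta^{1/2}+\frac\gamma{\theta^2}
+\frac{s^2}{r^2}+\frac s\theta\right).
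\]
Inserting this in \eqref{eq:one} and using \eqref{eq:s}, we arrive at
\[
1\le C_0\left(\theta^{1/2}+\gamma^{1/4}+\frac\gamma{\theta^2}\right)
+\frac{C_0}{\theta M},
\]
with $C_0=C_0(\Om,W,g)$. We now fix $\theta$, and then $\gamma$, so that the first
term on the right-hand side is at most $1/2$. It follows that $M\le2C_0/\theta$.
\end{proof}

\begin{remark}\label{rem:log}
Although we shall not need them, the global bounds of \cite{ms17} follow at once.
Let $C_1$ exceed the constants in Theorem~\ref{th:grad} and Lemma~\ref{lem:basic}.
For $C_1\le\lambda\le C_1/\ve$, set $r:=C_1/\lambda$. If $|\na u(a)|>\lambda$, then
\eqref{eq:small} fails. Hence, by Fubini's theorem and Lemma~\ref{lem:poh},
\[
\gamma\,\big|\{|\na u|>\lambda\}\big|\le4\pi r^2\int_\Om V\le\frac C{\lambda^2}.
\]
For $\lambda>C_1/\ve$ this level set is empty. Integrating in $\lambda$, we find
that $E_\ve(u_\ve)\le C(|\log\ve|+1)$ and that $\|\na u_\ve\|_{L^p(\Om)}\le C_p$ for
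$1\le p<2$.
\end{remark}

\section{General solutions}\label{sec:general}

We now consider a sequence $\ve_n\to0$, and write $u_n$, $t_n$, $V_n$, $\omega_n$
for the corresponding objects. By Lemma~\ref{lem:poh}, along a subsequence the
measures $V_n\,dx$ converge weakly-$*$ on $\oO$ to a finite nonnegative measure
$m$. With $\gamma$ as in Theorem~\ref{th:grad}, the set
\[
A:=\{a\in\oO;\ m(\{a\})\ge\gamma\}=\{a_1,\ldots,a_N\}
\]
is finite. We set $m_j:=m(\{a_j\})>0$.

\subsection{Convergence away from \texorpdfstring{$A$}{A}}

\begin{proposition}\label{prop:conv}
We have $V_n\to0$ locally uniformly in $\oO\setminus A$, and hence
$m=\sum_{j}m_j\delta_{a_j}$. Along a further subsequence, $u_n$ converges in
$C^{1,\alpha}_{\rm loc}(\oO\setminus A)$, for every $\alpha\in(0,1)$, to a map
$u_*:\oO\setminus A\to\Gamma$ that equals $g$ on $\p\Om\setminus A$.
\end{proposition}

\begin{proof}
Given $a\in\oO\setminus A$, choose $r\in(0,1]$ such that
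$m(\oO\cap\overline B_{2r}(a))<\gamma$. For large $n$, Theorem~\ref{th:grad}
applies to $u_n$. Its conclusion shows that the hypotheses of
Lemma~\ref{lem:local} hold with $x=a$ and $s=cr$, for a small constant $c$. Thus
$\{u_n\}$ is bounded in $C^{1,\alpha}(\Om_s(a))$ for every $\alpha\in(0,1)$.
Moreover, $|t_n|\le C\ve_n^2/s^2$ in $\Om_s(a)$, and so $V_n\le C\ve_n^2/s^4$ there,
by \eqref{eq:WT}. The Arzel\`a-Ascoli theorem and a diagonal argument complete the
proof.
\end{proof}

\subsection{The limiting Hopf differential}

Let $\omega_*$ be the Hopf differential of $u_*$.

\begin{proposition}\label{prop:poles}
The set $A$ is contained in $\Om$, and the function
\begin{equation}\label{eq:poles}
\omega_*(z)+\frac2\pi\sum_{j=1}^N\frac{m_j}{(z-a_j)^2}
\end{equation}
extends holomorphically to $\Om$.
\end{proposition}

\begin{proof}
Fix $\zeta\in\C\setminus(A\cup\p\Om)$ and $0<\rho<\dist(\zeta,A\cup\p\Om)$. Write
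\eqref{eq:mean} for $u_n$, let $n\to\infty$ using Proposition~\ref{prop:conv}, and
then let $\rho\to0$. With the convention that $\omega_*=0$ outside $\oO$, the
result is
\begin{equation}\label{eq:meanlim}
\Bigg|\pi\,\omega_*(\zeta)+2\sum_{j=1}^N\frac{m_j}{(\zeta-a_j)^2}\Bigg|
\le\frac C{\dist(\zeta,\p\Om)}.
\end{equation}

Suppose that some $a_j$ lies on $\p\Om$, and take $\zeta=a_j+s\,\nu(a_j)$ with
$s>0$ small. Then $\zeta\notin\oO$ and $\dist(\zeta,\p\Om)=s$. Hence
\eqref{eq:meanlim} gives $2m_j/s^2\le C/s+O(1)$ as $s\to0$, which contradicts
$m_j>0$. Therefore $A\subset\Om$.

Passing to the limit in \eqref{eq:hopf} in the sense of distributions, we see that
$\omega_*$ is holomorphic in $\Om\setminus A$. By \eqref{eq:meanlim}, the function
\eqref{eq:poles} is bounded near each $a_j$, so its singularities are removable.
\end{proof}

\subsection{The form of the limit}

\begin{proof}[Proof of Theorem \ref{th:main}]
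By Propositions~\ref{prop:conv} and \ref{prop:poles}, it only remains to identify
$u_*$. The map $v:=\tau^{-1}\circ u_*$ belongs to $C^1(\oO\setminus A;\so)$. Locally
we may write $v=e^{i\varphi}$, and the function $f:=2\p_z\varphi$ is globally
defined and continuous in $\oO\setminus A$. Since $\tau$ is a parametrization by
arc length,
\[
f^2=\omega_*.
\]
It follows that $f$ is holomorphic in the connected set $\Om\setminus A$. This is
clear if $\omega_*\equiv0$. Otherwise, the zeros of $\omega_*$ are isolated. Away
from them, $f$ is a continuous square root of a nonvanishing holomorphic function,
and at them $f$ has removable singularities.

Fix $j$ and let $F(z):=(z-a_j)f(z)$. By Proposition~\ref{prop:poles},
\[
F(z)^2=-\frac{2m_j}\pi+O(|z-a_j|^2)\quad\text{as }z\to a_j.
\]
Hence $F$ extends holomorphically to $a_j$, the value $F(a_j)$ is purely imaginary
and nonzero, and $F'(a_j)=0$. In other words,
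\begin{equation}\label{eq:laurent}
f(z)=\frac{-iD_j}{z-a_j}+O(|z-a_j|),\quad\text{with }D_j\in\R\setminus\{0\}
\text{ and }m_j=\frac\pi2D_j^2.
\end{equation}
Since $d\varphi=\re(f\,dz)$, the degree of $v$ on a small circle around $a_j$ is
$\frac1{2\pi}\re\oint f\,dz=D_j$. Thus $D_j\in\Z\setminus\{0\}$.

By \eqref{eq:laurent}, the function $f+i\sum_jD_j/(z-a_j)$ is holomorphic in the
simply connected domain $\Om$. Let $\eta$ be the real part of one of its
primitives. Then $\eta$ is harmonic in $\Om$, and
\begin{equation}\label{eq:eta}
2\p_z\eta=f+i\sum_{j=1}^N\frac{D_j}{z-a_j}.
\end{equation}
Set $P(z):=\prod_j\big((z-a_j)/|z-a_j|\big)^{D_j}$. As $2\p_z\arg(z-a_j)=-i/(z-a_j)$,
identity \eqref{eq:eta} says that the local phases of $v\overline Pe^{-i\eta}$ have
zero gradient in $\Om\setminus A$. After adding a constant to $\eta$, we therefore
have $v=e^{i\eta}P$, which is the formula in \eqref{eq:limit}.

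Finally, $\na\eta$ is bounded by \eqref{eq:eta}, so $\eta$ extends continuously to
$\oO$, and $e^{i\eta}=(\tau^{-1}\circ g)\overline P$ on $\p\Om$. Taking degrees on
$\p\Om$, we obtain $d-\sum_jD_j=0$. The same identity shows that $\eta$ has smooth
boundary values, whence $\eta\in C^\infty(\oO)$.
\end{proof}

\begin{remark}\label{rem:ren}
The expansion \eqref{eq:laurent} has no constant term. This means that the
gradient of $\eta+\sum_{k\ne j}D_k\arg(z-a_k)$ vanishes at $a_j$, for every $j$. By
\cite[Corollary VIII.1]{bbh94}, these are the conditions for $(a_1,\ldots,a_N)$ to
be a critical point of the renormalized energy with degrees $D_1,\ldots,D_N$ and
boundary datum $\tau^{-1}\circ g$.
\end{remark}

\end{document}
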